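\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-ergodicity of the kinetic-moments method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The harmonic oscillator with the kinetic-moments (Hoover--Holian) thermostat is studied analytically. When the oscillation is quick, the averaged equations for the energy and the two heatbath variables are exactly those of a single Nos\'e--Hoover thermostat acting on a fictitious particle. This particle has an elliptic periodic orbit whenever the control of the fourth moment is at least as fast as that of the second, and also when it is much slower. For all but finitely many of these ratios of the relaxation times, every sufficiently quick oscillator is proved to have an invariant torus, and hence not to be ergodic.

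\medskip\noindent
\textbf{Keywords:} kinetic-moments method, Nos\'e--Hoover thermostat, heatbath, invariant torus
\end{abstract}

\section{Introduction}

Molecular dynamics at constant temperature is commonly performed with the thermostat of Nos\'e and Hoover~\cite{Nose,Hoover}. Its equations preserve the canonical distribution, but a single trajectory samples this distribution only if the dynamics is ergodic.

The harmonic oscillator is the standard test, and the Nos\'e--Hoover method fails it. Watanabe and Kobayashi traced the failure to a quantity that is conserved after averaging over the quick oscillation~\cite{WK}, and found such a quantity for a whole family of one-variable thermostats~\cite{WK2}. Legoll, Luskin and Moeckel proved non-ergodicity by combining averaging with Kolmogorov--Arnold--Moser (KAM) theory~\cite{LLM,LLM2}. Butler extended the proof to wide classes of single thermostats, and raised the problem of treating reversible thermostats that have no Hamiltonian form~\cite{Butler1,Butler2}.

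The usual remedy is a second heatbath variable, as in the Nos\'e--Hoover chain~\cite{MKT} and the kinetic-moments method of Hoover and Holian~\cite{HH}. On numerical evidence, the kinetic-moments oscillator is regarded as ergodic~\cite{HSP,HSH}. The explanation offered in~\cite{WK} is that its heatbath variables have no conserved quantity and move chaotically. For slow chains there is numerical evidence against ergodicity~\cite{LLM}, and in higher dimensions rotational symmetry is an obstruction~\cite{Fukuda}. We know of no published proof for or against the ergodicity of the one-dimensional kinetic-moments oscillator, at any relaxation times.

In this article we prove that quick oscillation also destroys the ergodicity of the kinetic-moments method. The two relaxation times need not be separated. The strategy of averaging followed by KAM theory is that of~\cite{LLM}, but our averaged system is three-dimensional and has no known first integral. We therefore construct a stable periodic orbit for it by a non-perturbative argument.

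\section{Kinetic-Moments Method}

At unit temperature the equations of motion are
\begin{equation}\label{HH}
\dot q=p,\quad \dot p=-q-\zeta p-\xi p^3,\quad
\dot\zeta=\frac{p^2-1}{\tau_\zeta},\quad \dot\xi=\frac{p^4-3p^2}{\tau_\xi}.
\end{equation}
They preserve the Gibbs measure, whose density is proportional to $\exp[-(q^2+p^2+\tau_\zeta\zeta^2+\tau_\xi\xi^2)/2]$. An oscillator of any other frequency reduces to (\ref{HH}) with both relaxation times multiplied by the squared frequency. Quick oscillation thus means large $\tau_\zeta$ at a fixed ratio $r=\tau_\xi/\tau_\zeta$.

\begin{theorem}\label{main}
There are a finite set $\mathcal F\subset(0,1]$ and a number $r_1>1$ with the following property. If $r\in(0,1]\setminus\mathcal F$ or $r>r_1$, there are $\tau_0,c>0$ such that, for every $\tau_\zeta>\tau_0$, Eq.~(\ref{HH}) has an invariant three-dimensional torus. The torus bounds an invariant open region whose Gibbs measure lies between $c$ and $1-c$. In particular, the system is not ergodic. The constants $\tau_0$ and $c$ are locally uniform in $r$.
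\end{theorem}

All decimal numbers below come from evaluating elementary functions. No numerical integration is used.

\section{Dynamics of Heatbath Variables}\label{sec:dyn}

We put
\[
q=\sqrt{2E}\sin\varphi,\quad p=\sqrt{2E}\cos\varphi,\quad
x=\sqrt{\tau_\zeta}\,\zeta,\quad y=\sqrt{\tau_\xi}\,\xi,
\]
and $\varepsilon=\tau_\zeta^{-1/2}$, $\kappa=3/(2\sqrt r)$, $k=1/\kappa$. The range $r\le1$ is $k\le2/3$. In the variables $(\varphi,E,x,y)$ the Gibbs measure does not depend on $\varepsilon$, and the equations are reversible under $(\varphi,x,y)\to(-\varphi,-x,-y)$.

On compact subsets of $\{E>0\}$ we have $\dot\varphi=1+O(\varepsilon)$, so we may use the slow time $t_s=\varepsilon\varphi$. The averages over $\varphi$ are $\langle p^2\rangle=E$ and $\langle p^4\rangle=3E^2/2$. We add to $(E,x,y)$ the $O(\varepsilon)$ zero-mean primitive that removes the oscillating terms. This substitution commutes with the reversal and gives
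\begin{equation}\label{av}
\frac{dE}{dt_s}=-xE-\kappa yE^2,\quad \frac{dx}{dt_s}=E-1,\quad \frac{dy}{dt_s}=\kappa E(E-2),
\end{equation}
up to $O(\varepsilon)$ terms that are analytic, periodic in $\varphi$ and reversible.

Next we rotate the heatbath variables through an angle that depends on the energy. Let
\[
z=\tan\theta=\kappa E,\quad s=-x\cos\theta-y\sin\theta,\quad u=y\cos\theta-x\sin\theta,\quad dt=\sin\theta\,dt_s .
\]
From now on a dot denotes $d/dt$. Direct differentiation turns Eq.~(\ref{av}) into
\begin{equation}\label{NH}
\dot\theta=s,\qquad \dot s=-w'(\theta)-us,\qquad \dot u=s^2-1,
\end{equation}
where $w=E-\ln E+\ln\cos\theta+\text{const}$. These are the Nos\'e--Hoover equations of a particle on the interval $0<\theta<\pi/2$. The potential satisfies
\begin{gather}
w'=\frac{E-1}{z}+(E-2)z,\qquad w''=\frac1{z^2}+2E-1+2(E-1)z^2,\label{w}\\
C:=1+w''+w'^2=(E^2-2E+2)(z+1/z)^2>0.\notag
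\end{gather}
With $\vartheta=\pi/2-\theta$, the force can also be written as
\begin{equation}\label{F}
F:=-w'=\frac{K(\vartheta)-k}{\sin^2\vartheta},\qquad K(\vartheta)=\tan\vartheta+\sin\vartheta\cos\vartheta .
\end{equation}
Since $K$ is increasing, $w$ has a single minimum $\theta_*$, at which $E_*=2-\cos^2\theta_*$. We normalise $w(\theta_*)=0$. The function $H=w+(s^2+u^2)/2$ satisfies $\dot H=-u$.

We call a solution a \emph{swing} if $s=u=0$ at $t=0$ and $t=T$, and $s>0$ in between. By reversibility, a swing is half of a periodic orbit. Its turning points are $\theta_-<\theta_*<\theta_+$. Since $x$ and $y$ vanish at both of them, Eq.~(\ref{av}) implies $E_-<1$ and $E_+>2$.

Both $s$ and $u$ are odd in time about the turning points. Hence $g=u/s$ and $s^2$ are analytic functions of $\theta$ on a neighbourhood of $[\theta_-,\theta_+]$, and $g(\theta_\pm)=1/w'(\theta_\pm)$. For any function $\gamma(\theta)$, the quantity $\Psi=u-\gamma s$ obeys
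\begin{equation}\label{Psi}
\dot\Psi=(1+\gamma^2-\gamma')s^2-(1-\gamma w')+\gamma s\Psi .
\end{equation}
For $\gamma=g$ we have $\Psi=0$ on the swing, and so
\begin{equation}\label{beta}
\beta:=2-2(\arctan g)'=\frac{2(1-gw')}{s^2+u^2}.
\end{equation}

\begin{lemma}\label{hill}
The Floquet multipliers of a swing are those of
\begin{equation}\label{Hill}
\ddot f+(\beta-1)u\dot f+\beta f=0 .
\end{equation}
Let $f_1,f_2$ be the solutions with $(f,\dot f)=(1,0)$ and $(0,1)$ at $t=0$. If $f_1,f_2,\dot f_2>0$ and $\dot f_1<0$ at $t=T$, the swing is elliptic, that is, its multipliers are non-real and of modulus one.
\end{lemma}

\begin{proof}
For a nearby solution, let $f$ be the excess of $H$ over its value on the swing at the same $\theta$, and let $\Psi=u-gs$. The differentials of $f$ and $\Psi$ are independent along the orbit, including the turning points. On the swing $dH/d\theta=-g$, so $\dot f=-\Psi$. Equation~(\ref{Psi}) becomes
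\[
\dot\Psi=\beta f+(1-\beta)gs\Psi-\beta\Psi^2/2,
\]
and linearisation gives (\ref{Hill}). Because $\beta$ is even and $u$ is odd about both turning points, the trace over the period $2T$ equals $2(f_1\dot f_2+f_2\dot f_1)/(f_1\dot f_2-f_2\dot f_1)$ at $t=T$, and the determinant is one. The stated signs put the trace in $(-2,2)$.
\end{proof}

\begin{lemma}\label{barrier}
(i) At the turning points, $\beta=2C/[3(1+w'^2)]$.

(ii) If $u$ changes sign only once, then $\beta>0$.

(iii) Put $N=gw'$ and
\[
R=5w'^2-N(4w''-6+N).
\]
At the turning points, and wherever $\beta=3/2$, we have $N=1-\frac32(H-w)$. If $R>0$ at all these points, then $\beta<3/2$ on the whole swing.
\end{lemma}

\begin{proof}
Let $Q=s-uw'$, so that $\beta=2Q/[s(s^2+u^2)]$. From (\ref{NH}),
\[
\frac{d}{dt}(e^wQ)=-suCe^w .
\]
Expansion at a turning point gives (i). In (ii), $u$ is first negative and then positive, so $e^wQ$ rises from zero and then falls to zero.

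For (iii), the formula for $N$ follows from (\ref{beta}). At a turning point $N=1$, and by (i) $R>0$ is equivalent to $\beta<3/2$. In the interior, $\Delta=Q-\frac34s(s^2+u^2)$ has the sign of $\beta-3/2$. Where $\Delta=0$, differentiation gives
\[
\dot\Delta=us\Bigl(\frac52-C-\frac N4\Bigr)+s^2w'\Bigl(\frac54+N\Bigr),
\quad\text{that is,}\quad 4w'\dot\Delta=s^2R .
\]
So $\Delta$ cannot reach zero from below as $\theta$ increases from $\theta_-$ to $\theta_*$, nor as $\theta$ decreases from $\theta_+$ to $\theta_*$.
\end{proof}

We also need a twist condition. Let an elliptic swing have multipliers $e^{\pm2\pi i\rho_0}$, and take the section $s=0$ near $\theta_+$ with coordinates $(w,u)$. If $j\rho_0\notin\mathbb Z$ for $1\le j\le2M+2$, Birkhoff's normalisation for reversible systems~\cite{Sevryuk} brings the return map to the form
\[
Z\mapsto e^{2\pi i\rho(|Z|^2)}Z+O(|Z|^{2M+2}),
\]
with the reversal acting as $Z\to\bar Z$. Let $\bar T(|Z|^2)$ be the mean of the return time, measured in $t_s$, over the circles $|Z|=\text{const}$. For $l\le M$, we call the swing \emph{$l$-nondegenerate} if the Taylor polynomials of degree $l$ of $1$, $\rho$ and $\bar T$ are linearly independent. Another choice of normalisation only reparametrises $|Z|^2$, and does not affect this property.

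\section{Separated Relaxation Times}\label{sec:sep}

\begin{proposition}\label{limit}
There is an integer $l$ such that, for all sufficiently small $k$ and for all sufficiently small $\kappa$, Eq.~(\ref{NH}) has an elliptic and $l$-nondegenerate swing. It depends analytically on the parameter, and $\rho_0\to0$ in both limits.
\end{proposition}

\begin{proof}
For small $k$, put $\delta=k$ and $\theta=\pi/2-\delta\Theta$, and change the sign of $s$. For small $\kappa$, put $\delta=\kappa$ and $\theta=\delta\Theta$. In the time $\hat t=t/\delta$,
\[
\frac{d\Theta}{d\hat t}=s,\qquad \frac{ds}{d\hat t}=-W'(\Theta)-\delta us,\qquad \frac{du}{d\hat t}=\delta(s^2-1),
\]
where $W$ is analytic in $\delta$. At $\delta=0$ we have, up to constants, $W=1/\Theta+2\ln\Theta$ with $E=1/\Theta$ in the first case, and $W=\Theta-\ln\Theta$ with $E=\Theta$ in the second.

For $\delta=0$, let $S(h)=\oint s^2d\hat t$ be the action at the energy $h=W+s^2/2$, measured from the minimum. Its derivative $S'$ is the period. The return map is
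\begin{equation}\label{ret}
(h,u)\mapsto(h,u)+\delta\,(-uS,\;S-S')+O(\delta^2).
\end{equation}
The return time in $t_s$ is asymptotic to $\delta S'$ in the first case. In the second it is asymptotic to $\oint d\hat t/E$, which equals $S'$ because $\oint W'd\hat t=0$.

Let $P(h)$ be the period of a particle $v=\ln E$ in the potential $e^v-2v$ (first case) or $e^v-v$ (second case). The identities $\oint s^2d\hat t=\oint\Theta W'd\hat t$ and $\oint W'd\hat t=0$ give, respectively,
\[
S'=\mu S+(1-\mu)P,\qquad \mu=\tfrac12\ \text{ or }\ \mu=0 .
\]
The period $P$ is strictly increasing in $h$ \cite{Chicone}, \cite[Sec.~3]{LLM}. Also, $P/\sqrt h$ is non-increasing. Indeed,
\[
P=\sqrt{2h}\int_0^1L'(h\sigma)(1-\sigma)^{-1/2}d\sigma,
\]
where the width $L$ of a convex well is a concave function of the height. It follows that $P'\le P/(2h)$ and $S\ge hP/3$.

The function $S-S'=(1-\mu)(S-P)$ is thus negative near $h=0$ and positive for $h>3$. At any zero the mean of $s^2$ is one, so $h>1/2$ and $(S-P)'=P-P'>0$. The zero is therefore unique, and the vector field in (\ref{ret}) has a nondegenerate centre there. By the implicit function theorem the return map has a locally unique fixed point, analytic in $\delta$. By reversibility it is symmetric and elliptic, so it is an elliptic swing, with $\rho_0$ of order $\delta$.

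The vector field in (\ref{ret}) conserves $I=u^2/2+V(h)$, where $V=h-\ln S$ and $V'=(1-\mu)(1-P/S)$. For a function $\phi(h)$ put
\[
\mathcal J[\phi]=\int_{V<I}\frac{2\phi(h)\,dh}{\sqrt{2(I-V(h))}} .
\]
The period of the level curve is $\mathcal N(I)=\mathcal J[1/S]$, and the integral of $S'$ over one period is $\mathcal T(I)=\mathcal J[S'/S]$. In the normalisation of (\ref{ret}), each divisor $e^{2\pi ij\rho_0}-1$ and each term to be removed contains a factor $\delta$. The Taylor coefficients of $\rho/\delta$ and of the rescaled $\bar T$ therefore converge as $\delta\to0$. Their limits are those of $1/\mathcal N$ and $\mathcal T/\mathcal N$, with $I$ an analytic function of $|Z|^2$ of non-zero derivative.

It remains to show that the analytic functions $1,\mathcal N,\mathcal T$ are linearly independent, for then so are their Taylor polynomials of some degree $l$. Since $\mathcal J[V']=0$, we have $\mathcal T=\mathcal J[1]=\mathcal J[P/S]$, and $\mathcal J[1]\to\infty$ as $I\to\infty$. On the other hand,
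\[
\mathcal T-P(0)\mathcal N=\mathcal J\bigl[(P-P(0))/S\bigr]>0 .
\]
The function $(P-P(0))/S$ is bounded near $h=0$, where $V\sim-\ln h$. It is at most $3/h$ at infinity, where $V'\to1-\mu$. So this integral is $O(I^{-1/2}\ln I)$. An unbounded function, a constant, and a positive function tending to zero are independent.
\end{proof}

\section{Comparable Relaxation Times}\label{sec:comp}

We now follow the swing from small $k$ up to $k=2/3$, where $\tau_\xi=\tau_\zeta$. Throughout this section $k\le2/3$, so that $z\ge3E/2$. We write $w[E]$ for $w$ as a function of $E$, and put $U(E)=E-2-2\ln(E/2)$. The following facts come from (\ref{w}) and (\ref{F}).

\begin{itemize}
\item[(a)] $K'\ge2\sqrt2-1$, and $K'\le2$ exactly when $\vartheta\le\pi/4$. Hence $k/2\le\vartheta_*<0.34$ and $1.888<E_*<2$.
\item[(b)] For $E\le1$, $F=(1-E)(z+1/z)+z\ge3/2$. For $E\ge1$, $w''$ is positive and increasing. For $E\ge1.2$, $w''>3/2$.
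\item[(c)] $dw/d\ln E=E-2+\cos^2\theta$. Hence $w-U$ increases with $E$, $w\ge U$ for $E\ge2$, and $w[4.3]\le U(4.3)+k^2/(2E_*^2)<0.84$.
\item[(d)] $4w''-5-5w'^2=(1+z^{-2})\bigl[10E-1-5E^2-z^2(5E^2-28E+28)\bigr]$. The bracket is at most $10E-1-39E^2<0$ for $E\le1/2$. It is at most $10E-1-16.25E^2<0$ for $1/2\le E\le1$. It is at least $10E-1+4E^2>0$ for $2\le E\le4$.
\end{itemize}

\begin{lemma}\label{amp}
On every swing, $\max(w+s^2/2)>0.86$.
\end{lemma}

\begin{proof}
Let $h=0.86$ and suppose $s^2\le2(h-w)$ throughout. Let $\theta_1$ correspond to $E=8/3$, and take $\gamma=(\theta-\theta_1)/2$ in (\ref{Psi}). Then $\dot\Psi-\gamma s\Psi\le G-1$, where
\[
G=(1+2\gamma^2)(h-w)+\gamma w' .
\]
As $\Psi$ vanishes at both turning points, it suffices to show that $G<1$ wherever $w\le h$. Put $b=\theta_1-\theta$. By (a), $\theta_1-\theta_*\le k(1/E_*-3/8)<0.155k$.

\emph{Range $1\le E\le E_*$.} By (b), $F\le\kappa$ and $F$ is concave, so $w\ge(\theta_*-\theta)F/2$. Also $b\le(5k/8)/(1+3k^2/8)\le5/14$. Hence
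\[
G\le h+b^2h/2+(\theta_1-\theta_*)F/2<0.86+0.055+0.078<1 .
\]

\emph{Range $E\le1$.} The values of $w$ at $E=1$ and at $z=0.65$ are smallest for $k=2/3$, where they exceed $0.25$ and $0.93$. So $h-w\le0.61$ and $z>0.65$. For $z\ge3/2$ we have $w''\le13/9$. For $0.65\le z\le3/2$,
\[
w''\le z^{-2}-1+\tfrac43z-2z^2+\tfrac43z^3<1.76,
\]
because the middle expression is convex and is below $1.76$ at both ends. Therefore
\[
2\,\frac{dG}{db}=b\,[\,2(h-w)+w''\,]-(1+b^2)F\le2.98\,b-3b<0,
\]
and $G$ stays below its value at $E=1$.

\emph{Range $E_*\le E\le8/3$.} Here $\gamma w'\le0$ and $|\gamma|<0.052$, so $G<0.87$.

\emph{Range $E\ge8/3$.} Since $U(4.5)>h$, we have $E<4.5$ and $0\le\gamma\le\frac k2(\frac38-\frac1E)<0.051$. Then (\ref{w}) and (c) give
\[
G\le0.86+0.005+0.034+\Bigl[\tfrac1{16}(3E-8)(E-2)-U(E)\Bigr].
\]
The bracket is convex on $[8/3,4.5]$ and negative at both ends, so $G<1$.
\end{proof}

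Consider now a swing with $\beta\le3/2$. By (\ref{beta}), $\arctan g$ increases with slope at least $1/4$. So $u$ changes sign at a single point $\theta_0$, Lemma~\ref{barrier}(ii) gives $\beta>0$, and the slope is less than one. Both $H$ and $w+s^2/2$ take their maximum $H_0>0.86$ at $\theta_0$. Lemma~\ref{barrier}(i) and (d) give $E_+>4$. From $g(\theta_\pm)=1/w'(\theta_\pm)$ and (b) we then obtain
\begin{equation}\label{g}
-\tfrac23\le g\le\tfrac k8\le\tfrac1{12},\qquad -\tfrac23\le u\le\tfrac1{12},
\end{equation}
where we used that $s=1$ at the extrema of $u$.

The lower bound on the slope gives $\theta_+-\theta_0\le k/2$. Hence $\pi/2-\theta_0\le3k/4$, and $E>1.2$ for $\theta\ge\theta_0$. Integrating $dH/d\theta=-g$ with the two bounds on the slope, we find
\begin{equation}\label{H}
\begin{aligned}
H&\ge w(\theta_+)\ge H_0-2g(\theta_+)^2>0.84 &&(\theta\ge\theta_0),\\
H&\ge H_0+\ln\cos(\theta_0-\theta)\ge H_0+\ln\sin\theta &&(\theta\le\theta_0).
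\end{aligned}
\end{equation}

\begin{lemma}\label{strict}
A swing with $\beta\le3/2$ satisfies $\beta<3/2$. So does the swing of Proposition~\ref{limit} for small $k$.
\end{lemma}

\begin{proof}
We check that $R>0$ at the points named in Lemma~\ref{barrier}(iii), where $N=gw'=1-\frac32(H-w)\le1$.

If $N<0$, the point lies between $\theta_0$ and $\theta_*$, so $E>1.2$. Then $N^2\le w'^2$ and $w''>3/2$ give $R\ge4w'^2>0$.

If $N\ge0$, then $R\ge5w'^2-N(4w''-5)$. There are three ranges.

For $E\le1$, (d) gives $R>0$.

For $1\le E\le E_*$, (\ref{H}) gives $H>0.86-\frac12\ln\frac{13}9>\frac23$, so $N<3w/2$. Since $w''$ is increasing, $ww''\le w'^2/2$. Hence $4Nw''<3w'^2$ and $R>0$.

For $E>E_*$, the sign of $N$ forces $\theta\ge\theta_0$. So $H>0.84>w[4.3]$, and by (c)
\[
N\le n(E):=1-\tfrac32[U(4.3)-U(E)]\qquad(E\le4.3).
\]
This excludes $E\le2$, where $n<0$. For $E\ge2$,
\[
\frac{5w'^2}{4w''}=\frac{5(E-2+\cos^2\theta)^2}{4[\cos^2\theta+2(E-1)\sin^2\theta]}\ge m(E):=\frac{5(E-2)^2}{8(E-1)} .
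\]
For $E\ge4.3$ we have $m>1\ge N$. On $[2,4.3]$, the derivative of $m-n$ has the sign of $5E^2-12(E-1)^2$, which is first positive and then negative. Since $m>n$ at both ends, $m>n$ throughout. In both cases $4Nw''<5w'^2$, and $R>0$.

Finally, take the swing of Proposition~\ref{limit}. As $k\to0$, $g=O(k)$ and $H$ is constant up to $O(k^2)$, so $H>0.84$ everywhere by Lemma~\ref{amp}. The argument above then applies, except at points with $N<0$ and $E\le1.2$. There
\[
kF\to E(2-E)\le1,\qquad k^2w''\to2E^2(E-1)\ge-\tfrac12E^2(2-E)^2 .
\]
In the limit, $s$ increases up to $\theta_*$. Thus $u>0$ implies $s>1$ and $g\le u\le u(\theta_*)$. As $\dot u\ge-1$, $u(\theta_*)$ is at most the time from $\theta_*$ to $\theta_+$. By (b), this time is asymptotically at most $\pi/(2\sqrt{w''(\theta_*)})\sim0.56k$. Hence $|N|<1$ and $R\ge(3-o(1))F^2>0$.
\end{proof}

\begin{lemma}\label{ell}
A swing with $\beta\le3/2$ has $T<1.24$ and is elliptic.
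\end{lemma}

\begin{proof}
\emph{The time to the left of $\theta_*$.} Put $d=\theta_*-\theta$ and $\Omega=8/5$. We first show that $F\ge\Omega^2d$ for $d\ge0$. For $\vartheta\le1$, (a) gives $F/d\ge(2\sqrt2-1)/\sin^21>2.58$. For $\vartheta\ge1$, we have $K(\vartheta)\ge2\vartheta$ and $k\le2\vartheta_*$. So
\[
\frac Fd\ge\frac{\tan\vartheta+2\cot\vartheta}{\vartheta}\ge\frac{3+\frac52(\vartheta-\arctan2)}{\vartheta}>2.64,
\]
where the second step uses a tangent line of a convex function.

The angle $\psi$ defined by $\tan\psi=s/(\Omega d)$ runs from $0$ to $\pi/2$, and
\begin{equation}\label{psi}
\dot\psi\ge\Omega-\tfrac12u\sin2\psi .
\end{equation}
To the left of $\theta_*$, $u$ can be positive only on $[\theta_0,\theta_*]$. This interval has length at most $k/4\le1/6$. On it $s^2(1+g^2)\ge4/3$ by (\ref{beta}), so $s\ge1$ and the passage lasts at most $1/6$. The time to reach $\theta_*$ is therefore at most $(\pi/2+1/144)/\Omega<0.987$.

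\emph{The time to the right of $\theta_*$.} From $d(e^{-2H}s^2)/d\theta=-2e^{-2H}w'$ and (\ref{H}),
\[
s^2\ge2\,[w(\theta_+)-w]\cos^2\vartheta_* .
\]
By (b), $w/d^2$ increases with $\theta$. At $E=4.45$ we have $w>0.84$ and $|d|<0.1913$, the worst case for $|d|$ being $k=2/3$. Together with $w(\theta_+)>0.84$, this gives $(\theta_+-\theta_*)/\sqrt{w(\theta_+)}<0.1913/\sqrt{0.84}$. The time from $\theta_*$ to $\theta_+$ is thus less than
\[
\frac\pi2\cdot\frac{0.1913}{\sqrt{1.68}\,\cos0.34}<0.246 .
\]
In total, $T<1.24$.

\emph{The solution $f_2$.} Put $\nu=\sqrt{3/2}$ and $\tan\alpha=\nu f_2/\dot f_2$, with $\alpha(0)=0$. Then
\[
\dot\alpha=\nu+\frac{\beta-\nu^2}{\nu}\sin^2\alpha+(\beta-1)u\sin\alpha\cos\alpha .
\]
Suppose that $\alpha$ first reaches the line $1.25\,t$ at some $t\in(0,T]$. If $u\ge0$ there, then $\dot\alpha\le\nu+1/48<1.25$. If $u<0$, then $|u|\le t\le\nu\tan\alpha$, and $0<\beta\le\nu^2$ gives $\dot\alpha\le\nu$. Both are impossible. Hence $0<\alpha(T)<1.55<\pi/2$, so $f_2(T)>0$ and $\dot f_2(T)>0$.

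\emph{The solution $f_1$.} Now put $\tan\alpha=-\dot f_1/(\nu f_1)$, with $\alpha(0)=0$. Then
\[
\dot\alpha=\nu+\frac{\beta-\nu^2}{\nu}\cos^2\alpha-(\beta-1)u\sin\alpha\cos\alpha .
\]
As $\beta>0$, $\alpha$ is positive for $t>0$. While $\alpha\le\pi/2$, we have $\dot\alpha\le\nu+|u|/4$ for $u\le0$, and $\dot\alpha\le\nu+u^2/(4\nu)<\nu+0.002$ for $u\ge0$.

Let $\lambda=\nu/\Omega$. By (\ref{g}) and (\ref{psi}), the part of the left side with $u\le0$ increases $\alpha-\lambda\psi$ by at most
\[
\frac2{3\Omega}\int_0^{\pi/2}\Bigl(\frac14-\frac\lambda2\sin2\psi\Bigr)_+d\psi<\frac{2\times0.086}{3\Omega}<0.036 .
\]
The part with $u>0$ increases it by at most $(0.002+\lambda/24)/6<0.006$. On the right side, the integral of $|u|\,dt$ over the part with $u<0$ is at most $-\ln\cos\vartheta_*<0.06$, by (\ref{H}). Altogether
\[
\alpha\le\frac{\lambda\pi}2+0.042+0.246\,(\nu+0.002)+0.015<1.562<\frac\pi2 .
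\]
So $f_1(T)>0>\dot f_1(T)$, and Lemma~\ref{hill} applies.
\end{proof}

\begin{proposition}\label{branch}
The swing of Proposition~\ref{limit} continues analytically, as an elliptic swing, to an open interval containing $0<k\le2/3$.
\end{proposition}

\begin{proof}
For small $k$ it satisfies $\beta<3/2$. An elliptic swing can be continued by the implicit function theorem, and $\beta<3/2$ is an open condition. Suppose that the continuation with $\beta<3/2$ exists for all $k<\bar k$, where $\bar k\le2/3$.

By (\ref{g}), $H$ varies by at most $\pi/3$ on each swing. If $H_0$ were unbounded as $k\to\bar k$, then $T=\int s^2dt=\int s\,d\theta$ would be unbounded, contrary to Lemma~\ref{ell}. So a subsequence converges to a solution with $E_-\le1$, $s\ge0$, and $s=u=0$ at both ends. An interior zero of $s$ would give $\dot s=0$ and then $s\equiv0$, which is impossible. The limit is thus a swing with $\beta\le3/2$. By Lemmas~\ref{strict} and~\ref{ell} it is elliptic and has $\beta<3/2$, so the continuation passes $\bar k$.
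\end{proof}

\section{Invariant Tori}

Near the periodic orbit the twist is small, while the phase $\varphi$ is very fast. We therefore need a KAM statement that is uniform in the fast frequency. The method is the classical one of Arnold and Moser~\cite{Arnold,Moser}, with R\"ussmann's nondegeneracy condition~\cite{Russmann}. Tori of codimension one were obtained for volume-preserving maps in~\cite{ChengSun,Xia}. We include the proof to exhibit the uniformity.

\begin{lemma}\label{kam}
For each $l$ there is an integer $D$ with the following property. Let
\[
\frac{da}{dt_s}=\omega(J)+X,\qquad \frac{d\varphi}{dt_s}=\frac1\varepsilon,\qquad \frac{dJ}{dt_s}=Y
\qquad(a\in\mathbb T^2,\ \varphi\in\mathbb T,\ 1\le J\le2)
\]
be real analytic in a fixed complex neighbourhood, with $|\omega|$ bounded by a fixed constant. Let $X$ be even and $Y$ odd in $(a,\varphi)$. Suppose that $|X|+|Y|\le\eta^D$ in that neighbourhood, and that
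\[
\max_{1\le j\le l}|n\cdot\omega^{(j)}(J)|\ge\eta|n|\qquad(n\in\mathbb Z^2,\ 1\le J\le2).
\]
If $\eta$ is small enough, independently of $\varepsilon\le1$, there is an invariant torus that is a graph over $(a,\varphi)$ and is close to a torus $J=\text{const}\in[1,2]$.
\end{lemma}

\begin{proof}
Put $L_m=\eta^{-(3/2)^m}$ and $\Lambda_0=[1,2]$. Assume that after $m$ steps the system has the same form and parity, with frequency $\omega_m$ and perturbation at most $L_m^{-D}$. Assume also that it is analytic in a strip in the angles, and for $J$ within $L_m^{-7l-2}$ of a compact set $\Lambda_m$. Let $\Lambda_{m+1}$ consist of those $J\in\Lambda_m$ for which
\[
|n\cdot\omega_m(J)+n_0/\varepsilon|\ge L_m^{-7l}\qquad(0<|n|+|n_0|\le L_m).
\]
Half of this bound persists within $\frac12L_m^{-7l-2}$ of $\Lambda_{m+1}$.

Let $\partial=\omega_m\cdot\partial_a+\varepsilon^{-1}\partial_\varphi$, and let a tilde denote Fourier truncation at order $L_m$. Since $Y$ is odd, it has zero mean. We can therefore solve
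\[
\partial B=\tilde Y,\qquad \partial A=\tilde X-\langle X\rangle+\omega_m'B,
\]
with $B$ even, $A$ odd, and both of zero mean. The substitution $(a,J)\to(a+A,J+B)$ preserves the parity and gives $\omega_{m+1}=\omega_m+\langle X\rangle$. The number $\varepsilon$ enters only through the divisors.

We shrink the strip by $L_m^{-1/2}$ and the radius to $L_{m+1}^{-7l-2}$. Cauchy estimates bound $A$, $B$ and their first derivatives by $L_m^{c_0-D}$, where $c_0$ depends only on $l$. The new perturbation consists of quadratic terms and exponentially small Fourier tails, so it is at most $L_m^{c_0-2D}$. For $D>2c_0$ this is less than $L_{m+1}^{-D}$. The substitutions then converge for every $J\in\bigcap_m\Lambda_m$, and give the required torus.

To see that the intersection is not empty, extend each correction $\langle X\rangle$ to $[1,2]$ by a smooth cutoff. For large $D$, every $\omega_m$ is then within $\eta/2$ of $\omega$ in $C^{l+1}$. Given $n\ne0$, we can split $[1,2]$ into $O(1/\eta)$ intervals, on each of which some derivative of $n\cdot\omega_m/|n|$ of order between $1$ and $l$ exceeds $\eta/4$ in modulus. One resonance therefore removes a length $O(\eta^{-1}(L_m^{-7l}/\eta)^{1/l})$. Those with $n=0$ remove nothing. There are $O(L_m^3)$ resonances at step $m$, so the total length removed is $O(\sum_mL_m^{-2})<1$.
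\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $l$ from Proposition~\ref{limit} and $D$ from Lemma~\ref{kam}, and put $M=(l+1)D$.

Along the branch of Proposition~\ref{branch}, $\rho_0$ is analytic and non-constant, and tends to zero with $k$. So only finitely many $k\le2/3$ have a resonance of order at most $2M+2$. The Taylor coefficients of $\rho$ and $\bar T$ are meromorphic in $k$, because the normalisation divides only by the factors $e^{2\pi ij\rho_0}-1$. By Proposition~\ref{limit}, one of the minors expressing $l$-nondegeneracy is non-zero for all small $k$. It therefore has only finitely many zeros in $0<k\le2/3$. Let $\mathcal F$ be the set of ratios corresponding to these resonances and zeros. For small $\kappa$, that is, for $r>r_1$, neither occurs.

Fix an admissible ratio. Near the periodic orbit there are analytic coordinates $(a_1,Z)$, with the reversal acting as $(a_1,Z)\to(-a_1,\bar Z)$, in which Eq.~(\ref{av}) has the Birkhoff form~\cite{Sevryuk}
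\[
\frac{da_1}{dt_s}=\Omega_1(|Z|^2)+O(|Z|^{2M+1}),\qquad
\frac{dZ}{dt_s}=i\Omega_2(|Z|^2)Z+O(|Z|^{2M+2}).
\]
Its return map shows that $(\Omega_1,\Omega_2)=2\pi(1,\rho)/\bar T$ up to order $M$. By $l$-nondegeneracy, the derivatives of $(\Omega_1,\Omega_2)$ of orders $1,\dots,l$ at zero span $\mathbb R^2$.

Put $Z=\sqrt{\sigma J}\,e^{ia_2}$, $\omega(J)=(\Omega_1,\Omega_2)(\sigma J)$ and $\eta=\sigma^{l+1}$. For small $\sigma$ the derivative condition of Lemma~\ref{kam} holds. Now restore the $O(\varepsilon)$ terms omitted from (\ref{av}). For every $\varepsilon\le\sigma^{M+1}$ the total perturbation is $O(\sigma^{M+1/2})$, which is below $\eta^D$, and reversibility gives the required parity. We fix such a $\sigma$ and apply Lemma~\ref{kam}.

The resulting torus bounds an invariant open region that contains $\{|Z|^2<\sigma/2\}$ and lies in $\{|Z|^2<3\sigma\}$. Its Gibbs measure is thus bounded away from $0$ and $1$, uniformly in $\varepsilon$. All the choices are uniform for nearby ratios.
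\end{proof}

\section{Summary and Discussion}

We have studied the kinetic-moments method for a quickly oscillating system. After averaging, the energy and the two heatbath variables obey the Nos\'e--Hoover equations of one fictitious particle. This particle has an elliptic periodic orbit for every $\tau_\xi\le\tau_\zeta$, and also for $\tau_\xi\gg\tau_\zeta$. Apart from finitely many ratios, the orbit is surrounded by a torus that survives in the original equations. A fraction of the initial conditions, which does not shrink as the oscillation becomes quicker, then remains in a bounded region for all time.

The mechanism identified in~\cite{WK} for the Nos\'e--Hoover method therefore acts on the kinetic-moments method as well, contrary to the conclusion drawn there. The heatbath variables may well be chaotic elsewhere in phase space. A single stable periodic motion is enough to break ergodicity, and no global conserved quantity is needed.

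The result has three limitations. First, the finite set $\mathcal F$ is not identified, and we have not excluded that it contains $r=1$. Since the branch extends beyond $k=2/3$, the proof does cover every $r\ne1$ sufficiently close to $1$, on either side. Second, the remaining ratios between $1$ and $r_1$ are open. Third, $\tau_0$ is not explicit, so the theorem does not decide the customary choice $\tau_\zeta=\tau_\xi=1$ for an oscillator of unit frequency.

\begin{thebibliography}{99}
\bibitem{Nose} S. Nos\'e, J. Chem. Phys. \textbf{81} (1984) 511.
\bibitem{Hoover} W. G. Hoover, Phys. Rev. A \textbf{31} (1985) 1695.
\bibitem{WK} H. Watanabe and H. Kobayashi, Ergodicity of the Nos\'e--Hoover method, arXiv:cond-mat/0607745.
\bibitem{WK2} H. Watanabe and H. Kobayashi, Phys. Rev. E \textbf{75} (2007) 040102.
\bibitem{LLM} F. Legoll, M. Luskin and R. Moeckel, Arch. Ration. Mech. Anal. \textbf{184} (2007) 449; arXiv:math/0511178.
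\bibitem{LLM2} F. Legoll, M. Luskin and R. Moeckel, Nonlinearity \textbf{22} (2009) 1673.
\bibitem{Butler1} L. T. Butler, Invariant tori for a class of singly thermostated Hamiltonians, arXiv:1806.10198.
\bibitem{Butler2} L. T. Butler, Invariant tori for multi-dimensional integrable Hamiltonians coupled to a single thermostat, arXiv:2107.06830.
\bibitem{MKT} G. J. Martyna, M. L. Klein and M. Tuckerman, J. Chem. Phys. \textbf{97} (1992) 2635.
\bibitem{HH} W. G. Hoover and B. L. Holian, Phys. Lett. A \textbf{211} (1996) 253.
\bibitem{HSP} W. G. Hoover, J. C. Sprott and P. K. Patra, Ergodic time-reversible chaos for Gibbs' canonical oscillator, arXiv:1503.06749.
\bibitem{HSH} W. G. Hoover, J. C. Sprott and C. G. Hoover, The Nos\'e--Hoover, Dettmann, and Hoover--Holian oscillators, arXiv:1906.03107.
\bibitem{Fukuda} I. Fukuda et al., On ergodicity for multi-dimensional harmonic oscillator systems with Nos\'e--Hoover type thermostat, arXiv:2008.07917.
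\bibitem{Sevryuk} M. B. Sevryuk, \emph{Reversible Systems}, Lecture Notes in Mathematics 1211, Springer, 1986.
\bibitem{Chicone} C. Chicone, J. Differential Equations \textbf{69} (1987) 310.
\bibitem{Arnold} V. I. Arnold, Russian Math. Surveys \textbf{18}(5) (1963) 9.
\bibitem{Moser} J. Moser, Math. Ann. \textbf{169} (1967) 136.
\bibitem{Russmann} H. R\"ussmann, Regul. Chaotic Dyn. \textbf{6} (2001) 119.
\bibitem{ChengSun} C.-Q. Cheng and Y.-S. Sun, Celestial Mech. Dynam. Astronom. \textbf{47} (1990) 275.
\bibitem{Xia} Z. Xia, Ergodic Theory Dynam. Systems \textbf{12} (1992) 621.
\end{thebibliography}

\end{document}
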